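\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FO}{\ensuremath{\mathsf{FO}}}
\newcommand{\NL}{\ensuremath{\mathsf{NL}}}
\newcommand{\PT}{\ensuremath{\mathsf{P}}}
\newcommand{\TC}{\ensuremath{\mathsf{TC}^0}}
\newcommand{\Dyn}{\ensuremath{\mathsf{Dyn}}}
\newcommand{\DynFO}{\ensuremath{\mathsf{DynFO}}}
\newcommand{\bfop}{\ensuremath{\mathrm{bfo}^{+}}}
\newcommand{\oell}{\overline{\ell}}
\newcommand{\calC}{\mathcal{C}}

\begin{document}

\title{Dynamic Hardness of Dyck Reachability\\ with One Letter and on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
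Bouyer and Jug\'e proved that Dyck reachability with two pairs of parentheses is \PT-complete under bounded first-order reductions with precomputation. They left open the dynamic complexity of directed graphs with one pair. We show that this case is \NL-complete under the same reductions, already on graphs of treewidth two that become acyclic when a single edge is removed. We also show, unconditionally, that it does not reduce to the computation of distances. Finally, we show that with two pairs the undirected problem is \PT-complete even on trees.
\end{abstract}

\section{Introduction}

\paragraph{Dynamic problems and dynamic complexity.}

A dynamic algorithm keeps track of the answer to a problem while the input is edited, one tuple at a time. The class \DynFO{} of Patnaik and Immerman~\cite{PI97} consists of the problems for which the answer, together with some auxiliary data, can be refreshed by first-order formulas after each edit. Its best known member is reachability in directed graphs~\cite{DKMSZ18}.

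Although reachability is \NL-complete, this does not place \NL{} inside \DynFO. In the usual reductions, one input bit controls many edges, so that one edit turns into many. The reductions suited to the dynamic setting, called \bfop{} reductions, must translate an edit into a bounded number of edits. For these, reachability is provably \emph{not} \NL-complete~\cite{PI97}.

\paragraph{Reachability problems and Dyck languages.}

In the $k$-letter Dyck reachability problem, edges are labeled with $k$ kinds of opening and closing parentheses, and one looks for a well-parenthesized path between two given vertices. Weber and Schwentick~\cite{WS07} proved that this problem is in \DynFO{} on acyclic graphs. For arbitrary graphs, Bouyer and Jug\'e~\cite[Theorem~1]{BJ17} obtained the following classification. If $k\geq 2$, the problem is \PT-complete for \bfop{} reductions, on directed and on undirected graphs. If $k=1$, it is in \NL, and its undirected version is in \DynFO.

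One of these four cases comes with neither a dynamic algorithm nor a dynamic hardness result: that of one letter and directed graphs. Bouyer and Jug\'e relate it to distances in directed graphs, note that Hesse's \TC{} update procedure for distances~\cite{Hes03} does not carry over, and leave its complexity open.

\paragraph{Our contributions.}

We complete the classification by proving that the $1$-letter problem is \NL-complete for \bfop{} reductions. It therefore has first-order, or \TC, updates after precomputation if and only if every problem in \NL{} does. This remains true if edges may only be inserted, a setting where reachability and distances are easy to maintain. Our hard instances have a single edge that lies on every cycle, so they are as close as possible to the acyclic graphs of~\cite{WS07}. We then prove, without any complexity assumption, that the problem is strictly harder than the distance problem and than its own undirected version.

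We also strengthen the other half of the classification. With two letters, the undirected problem is \PT-complete for \bfop{} reductions on trees of maximum degree three, where updates only attach or detach leaves. The proof does not use the reduction of~\cite{BJ17}, whose gadgets can be crossed in one direction only and hence cannot be revisited in a tree.

\paragraph{Related works.}

Some problems are already known to be \NL-complete for \bfop{} reductions, notably \emph{colored} reachability~\cite{MSVT94,PI97}. There, by definition, one update redirects an entire class of edges. We show that a counter without zero tests achieves the same effect with ordinary edge updates. On the positive side, the result of~\cite{WS07} extends to all context-free path constraints on acyclic graphs~\cite{MVZ16}, and distances have \TC{} updates even under polylogarithmically many simultaneous changes~\cite{DMVZ18}.

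In the static setting, $2$-letter Dyck reachability and a padded undirected variant are \PT-complete~\cite{KSS16}, and Dyck reachability on directed graphs of bounded treewidth is as hard as Boolean matrix multiplication~\cite{CCP18}. We are not aware of an earlier \PT-hardness result, even a static one, for undirected trees. Undirected graphs should not be confused with the \emph{bidirected} graphs of~\cite{CCP18}, where reversing an edge exchanges opening and closing parentheses.

\section{Definitions}

\subsection{Dyck reachability problems}

We consider finite graphs whose edges $(u,\theta,v)$ carry labels $\theta\in\{\ell_1,\dots,\ell_k,\oell_1,\dots,\oell_k\}$. When $k=1$ we write $\ell$ and $\oell$. A graph is \emph{undirected} if it contains $(v,\theta,u)$ whenever it contains $(u,\theta,v)$. Paths may repeat vertices and edges. A word is a \emph{Dyck word} if it can be erased by repeatedly deleting factors $\ell_i\oell_i$, and a \emph{Dyck path} is a path labeled by such a word. Inserting or deleting a factor $\ell_i\oell_i$ does not affect whether a word is Dyck.

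An instance of the \emph{$k$-letter (undirected) Dyck reachability problem} is an (undirected) graph with two marked vertices $s$ and $t$. It is positive if some Dyck path goes from $s$ to $t$. The problem is in \PT{} for every $k$~\cite{Yan90}, and in \NL{} for $k=1$~\cite[Theorem~1]{BJ17}. An instance of the \emph{distance problem} is an unlabeled directed graph with vertices $s,t$ and a number $d$ smaller than the number of vertices. It is positive if some path of length at most $d$ goes from $s$ to $t$.

Degree and treewidth refer to the graph obtained by forgetting labels and directions. A graph is \emph{subcubic} if its degrees are at most $3$, and \emph{almost acyclic} if one can destroy all its directed cycles by removing one edge. We disregard isolated vertices when calling a graph a tree.

\subsection{Dynamic complexity}

Inputs are relational structures with universe $\{0,\dots,n-1\}$, and formulas may use order, addition and multiplication. We identify a structure with a word $x=x_1\cdots x_N$ that has one bit for each possible tuple. Constants are stored as singleton relations, so an update flips one or two bits. A \emph{literal} is an expression $x_p$ or $\neg x_p$.

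Let $\calC$ be \FO{} or (uniform) \TC. A problem is in $\Dyn\calC^+$ if its answer can be maintained, starting from the empty structure, with polynomial-size auxiliary data that are initialized in polynomial time and recomputed in $\calC$ after each update. We refer to~\cite{PI97,Imm99} for details.

A graph problem is \emph{incrementally} in $\Dyn\calC^+$ if the same holds when the initialization receives an arbitrary instance and all later updates are edge insertions. It is \emph{decrementally} in $\Dyn\calC^+$ if this holds with deletions instead.

\subsection{Dynamic reductions}

A \emph{\bfop{} reduction} is a map between instances that preserves answers and has two further properties:
\begin{itemize}
\item it is first-order definable, possibly with the help of precomputed relations; these relations and the universe of the image depend only on $n$;
\item an update of an instance causes a bounded number of updates of its image.
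\end{itemize}
The reductions we construct are of a very special kind. The image of $x$ is a graph that depends only on $n$, except for at most one edge per literal $\lambda$. This edge, the \emph{switch} of $\lambda$, is present exactly when $\lambda$ is true. Hence our hardness results also hold under the stricter definition of~\cite{PI97}, where the tuples affected by an update may not depend on the rest of the input. Our impossibility result uses only the two properties above.

We start from two standard normal forms. A \emph{branching program} has nodes $0,\dots,m$, with $m\geq1$, and \emph{arcs} $(i,\lambda,j)$, where $i<j$ and $\lambda$ is a literal. It accepts $x$ if a sequence of consecutive arcs with true literals leads from $0$ to $m$.

A \emph{Horn program} has \emph{atoms} $1,\dots,m$ and \emph{rules} of the forms
\[
i\leftarrow j\wedge j'\quad(i<j<j'),\qquad i\leftarrow j\quad(i<j),\qquad i\leftarrow\lambda,
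\]
where each literal $\lambda$ occurs in at most one rule. An atom $i$ is \emph{true} if it is the head of a rule whose body is true, and \emph{false} otherwise. The program accepts $x$ if atom $1$ is true.

\begin{lemma}[standard, see~\cite{CKS81,Imm99}]\label{lem:normal}
Every problem in \NL{} is decided by a family of branching programs, and every problem in \PT{} by a family of Horn programs, that have polynomial size and are first-order definable from $n$.
\end{lemma}

These programs are the configuration graphs of clocked logarithmic-space machines, nondeterministic in the first case and alternating in the second, with configurations ordered by their clock. The alternating machine reads its input only when it halts, and the halting configurations that test the same literal are merged into one atom.

\subsection{Main result}

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
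\item The $1$-letter Dyck reachability problem is \NL-complete for \bfop{} reductions, even on almost acyclic subcubic graphs of treewidth at most $2$.
\item It is \bfop-reducible neither to the distance problem nor to the $1$-letter undirected Dyck reachability problem.
\item For every $k\geq2$, the $k$-letter undirected Dyck reachability problem is \PT-complete for \bfop{} reductions, even on subcubic trees whose updates only attach or detach leaves.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:oneway}
Let $\calC$ be \FO{} or \TC. The following statements are equivalent:
\begin{enumerate}
\item[(a)] $\NL\subseteq\Dyn\calC^+$;
\item[(b)] the $1$-letter Dyck reachability problem is in $\Dyn\calC^+$;
\item[(c)] it is incrementally in $\Dyn\calC^+$;
\item[(d)] it is decrementally in $\Dyn\calC^+$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not decide whether these four statements hold. Theorem~\ref{thm:oneway} shows that the question left open in~\cite{BJ17} is equivalent to the corresponding question for the whole class \NL.
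\end{remark}

\section{One-letter Dyck reachability problem}

This section proves the first two parts of Theorem~\ref{thm:main}, as well as Theorem~\ref{thm:oneway}. We call \emph{height} of a word its number of letters $\ell$ minus its number of letters $\oell$. A word is Dyck if and only if it has height $0$ and no prefix of negative height.

\subsection{From branching programs to the Dyck reachability problem}\label{sec:nl}

Fix a branching program with nodes $0,\dots,m$. All arcs labeled by a given literal have to be simulated through one switch. A path that crosses the switch must therefore remember the current node in its height. The obstacle is that heights cannot be tested for equality: reading $\oell^{\,h}$ only checks that the height is at least $h$.

We overcome it with a strictly convex code. Let
\[
M=2m^2+1\qquad\text{and}\qquad c(i)=Mi+i^2\quad(0\leq i\leq m).
\]
Using an arc from the wrong node will create a deficit in the quadratic term, and no later arc can make up for it. The use of squares to force equalities goes back to Behrend~\cite{Beh46}. Replacing many tests by a single final test is a familiar idea for vector addition systems~\cite{CO21}, where an additional counter is devoted to it. Here we have only one counter.

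\begin{lemma}\label{lem:convex}
Let $(i_1,j_1),\dots,(i_r,j_r)$ be pairs of integers with $0\leq i_a<j_a\leq m$. The word
\[
\oell^{\,c(i_1)}\ell^{\,c(j_1)}\cdots\oell^{\,c(i_r)}\ell^{\,c(j_r)}\cdot\oell^{\,c(m)}
\]
is Dyck if and only if $r\geq1$, $i_1=0$, $j_r=m$, and $i_{a+1}=j_a$ for all $a<r$.
\end{lemma}

\begin{proof}
If these conditions hold, each block of letters $\oell$ cancels the preceding block of letters $\ell$.

Conversely, assume that the word is Dyck, so that $r\geq1$. For $0\leq a\leq r$, set
\[
p_a=\sum_{b\leq a}(j_b-i_b)\qquad\text{and}\qquad q_a=\sum_{b\leq a}(j_b^2-i_b^2).
\]
The height after $a$ pairs is $Mp_a+q_a$, and $0\leq q_a\leq 2m\,p_a$. Since the total height is $0$, we have
\[
Mp_r+q_r=Mm+m^2<M(m+1).
\]
Hence $p_a\leq p_r\leq m$ and $q_a\leq2m^2<M$ for all $a$. Uniqueness of Euclidean division by $M$ gives $p_r=m$ and $q_r=m^2$.

No prefix has negative height, so $Mp_{a-1}+q_{a-1}\geq c(i_a)\geq Mi_a$ for $1\leq a\leq r$. As $q_{a-1}<M$, this yields $i_a\leq p_{a-1}$. Now let $d_a=j_a-i_a>0$. We have
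\[
(p_a^2-q_a)-(p_{a-1}^2-q_{a-1})=d_a(2p_{a-1}+d_a)-d_a(2i_a+d_a)=2d_a(p_{a-1}-i_a)\geq0.
\]
These $r$ quantities add up to $p_r^2-q_r=0$, so all of them vanish. Thus $i_a=p_{a-1}$ and $j_a=p_a$ for every $a$, which proves the conditions.
\end{proof}

We now build a graph in which a path repeatedly selects a true literal, and then an arc labeled by that literal. Both selections are made along ladders, to keep degrees small.

Formally, let $\lambda_1,\dots,\lambda_{2N}$ be the literals, and let $K=(m+1)^2-1$. A \emph{wire} is a directed path whose inner vertices are new. It is \emph{neutral} if its label is $\ell\,\oell$. The graph $G_x$ has vertices $s$, $t$, $u_h$, $v_h$, $u_{h,e}$ and $v_{h,e}$, for $1\leq h\leq 2N$ and $0\leq e\leq K$, and the following wires:
\begin{itemize}
\item neutral wires $s\to u_1$ and $v_1\to s$, and a wire $s\to t$ labeled $\oell^{\,c(m)}$;
\item neutral wires $u_h\to u_{h+1}$ and $v_{h+1}\to v_h$, for $h<2N$;
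\item neutral wires $u_h\to u_{h,0}$ and $v_{h,0}\to v_h$, where the first edge of the former is the switch of $\lambda_h$;
\item neutral wires $u_{h,e}\to u_{h,e+1}$ and $v_{h,e+1}\to v_{h,e}$, for $e<K$;
\item for each arc $(i,\lambda_h,j)$, a wire $u_{h,e}\to v_{h,e}$ labeled $\oell^{\,c(i)}\ell^{\,c(j)}$, where $e=(m+1)i+j$; we call it the \emph{rung} of that arc.
\end{itemize}

\begin{proposition}\label{pro:nl}
The branching program accepts $x$ if and only if $G_x$ has a Dyck path from $s$ to $t$.
\end{proposition}

\begin{proof}
A path from $s$ to $t$ consists of some simple cycles through $s$, followed by the wire $s\to t$. Each of these cycles uses exactly one rung, and its other wires are neutral. The rung of an arc $(i,\lambda,j)$ lies on such a cycle if and only if the switch of $\lambda$ is present.

Hence, once the neutral factors are deleted, the labels of the paths from $s$ to $t$ are exactly the words of Lemma~\ref{lem:convex} that arise from sequences of arcs with true literals. By that lemma, such a word is Dyck if and only if the arcs are consecutive and lead from $0$ to $m$.
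\end{proof}

The graph $G_x$ is subcubic, and all its directed cycles use the first edge of the wire $s\to u_1$. A ladder whose rungs are two-terminal series-parallel graphs is itself series-parallel between the ends of its first rung, by induction on the number of rungs. Applying this twice shows that $G_x$, without the pendant wire $s\to t$, is a subgraph of a series-parallel graph. Thus $G_x$ has treewidth at most $2$.

Finally, each wire has polynomial length, and a vertex can be named by its wire and its rank in that wire. The edges are then first-order definable with arithmetic whenever the branching program is. Flipping a bit of $x$ changes two switches and nothing else. Together with Lemma~\ref{lem:normal}, this proves the first part of Theorem~\ref{thm:main}.

\subsection{Restricting updates to insertions or to deletions}

In order to use only one kind of update, we run the branching program on a log of the past updates rather than on the input itself. We remove negations as Berkowitz did for slice functions~\cite{Ber82}, and we keep the log short by restarting periodically, as in~\cite{DKMSZ18,DMSVZ19}.

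\begin{proof}[Proof of Theorem~\ref{thm:oneway}]
Statement (a) implies (b) because the problem is in \NL. Statement (b) implies (c) and (d), because the initialization can simulate the updates that build the initial instance. We now assume (c) or (d), and show how to maintain a problem $S\in\NL$. We may assume that each update flips a single bit.

An \emph{instruction} is a pair $\iota=(p,b)$, meaning ``write the bit $b$ at position $p$''. A \emph{log} is a sequence of instructions, and its \emph{value} is the word obtained by executing them on the word of the empty structure. We encode a log of length $T\leq3N$ by Boolean variables $y_{\tau,\iota}$, for $1\leq\tau\leq T$. In case (c), $y_{\tau,\iota}$ is true if and only if $\iota$ is the $\tau$-th instruction. In case (d), it is false if and only if $\iota$ is the $\tau$-th instruction.

Each bit of the value can be recovered from this encoding in logarithmic space. We can therefore construct, in polynomial time, a branching program that decides whether the value of a log of length $T$ belongs to $S$. On encodings of logs, $\neg y_{\tau,\iota}$ is equivalent to $\bigvee_{\iota'\neq\iota}y_{\tau,\iota'}$ in case (c), and to $\bigwedge_{\iota'\neq\iota}y_{\tau,\iota'}$ in case (d). We replace each arc with a negative literal by parallel arcs, or by a chain of arcs, accordingly, and we renumber the nodes in topological order. Let $H_T$ be the graph of Section~\ref{sec:nl} for the resulting program. We leave out the switches of negative literals, which no longer lead to any rung.

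Start with all variables false in case (c), and true in case (d). Recording the $\tau$-th instruction then inserts, respectively deletes, one edge in each graph $H_T$ with $T\geq\tau$. A \emph{thread} maintains a log, and runs the assumed algorithm on $H_1,\dots,H_{3N}$ in parallel, by adding the index $T$ to every auxiliary relation. When its log has length $T$, the answer for $H_T$ tells whether the value of the log is in $S$. The initial data of a thread are precomputed, so a thread can be restarted in one step by copying them.

A thread lives for $2N$ updates. At the $p$-th of these, it records the update and then, if $p\leq N$, the instruction $(p,x_p)$ for the current input $x$. Its log thus has length at most $3N$. From its $N$-th update on, the value of its log is the current input, since each position has been copied and all later changes have been recorded. We start a thread every $N$ updates, so that two are alive at a time, and we read the answer from the older one. During the first $N$ updates we use the very first thread, whose value is correct from the outset. Each update requires a bounded number of parallel rounds of the assumed algorithm, whence $S\in\Dyn\calC^+$.
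\end{proof}

\subsection{Comparison with distances and with undirected graphs}

We turn to the second part of Theorem~\ref{thm:main}. When only a few edges of a graph may vary, the dependence of distances on these edges has a short description. We show that this is incompatible with \NL-hardness. The argument adapts the counting behind the non-completeness of reachability~\cite{MSVT94,PI97}. As in~\cite{AAR98}, we first make the reduction local by a random restriction.

We use H\aa stad's switching lemma~\cite{Has86}, in the following form (see~\cite[Chapter~4]{OD14}). Leave each variable of a width-$w$ CNF or DNF free with probability $p$, and set the others uniformly at random. Then the resulting function has a decision tree of depth at most $w$, except with probability at most $(\gamma pw)^w$, for an absolute constant $\gamma$.

Let $r=\lfloor\log_2n\rfloor$. The \emph{lookup problem} takes as input a table $T\colon\{0,1\}^r\to\{0,1\}$ and $r$ blocks of $n$ bits each. It asks whether $T(y)=1$, where $y_h$ is the parity of the $h$-th block. The input fits in a unary and a binary relation, and the problem is decidable in logarithmic space.

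\begin{proposition}\label{pro:separation}
The lookup problem is \bfop-reducible neither to the distance problem nor to the $1$-letter undirected Dyck reachability problem.
\end{proposition}

\begin{proof}
Suppose that such a reduction exists. There are constants $c,d,C$ such that it is computed by unbounded fan-in circuits of size $n^c$ and depth $d$, and such that flipping one input bit changes at most $C$ output bits. Let $n$ be large, and fix a table $T$. No constant below depends on $T$.

Apply $d$ successive random restrictions to the bits of the blocks, with $p=n^{-1/(2d)}$, and let $w=2d(c+1)$. A conjunction or disjunction of decision trees of depth $w$ is a CNF or DNF of width $w$. By the switching lemma, applied layer by layer, all gates end up with decision trees of depth at most $w$, except with probability at most $n^c(\gamma pw)^w=O(1/n)$. Each bit remains free with probability $n^{-1/2}$, so with high probability every block keeps at least two free bits.

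Choose a restriction with both properties. In each block, fix all remaining bits but one, in such a way that the fixed bits of the block have even parity. We obtain a map that sends each $y\in\{0,1\}^r$ to an instance whose answer is $T(y)$, and each output bit depends on at most $D=2^w$ coordinates of $y$.

Call an output bit \emph{live} if it is not a constant function of $y$. For each live bit, there is an index $h$ such that flipping $y_h$ changes that bit for a fraction at least $2^{-D}$ of all $y$. Since a flip changes at most $C$ bits, there are at most $2^DCr=O(r)$ live bits. Let $U$ consist of the endpoints of the live edges and of all possible values of $s$ and $t$, so that $|U|=O(r)$. Let $H$ be the graph formed by the edges that are present for every $y$.

We now describe $T$. First, we write down the set $U$, the constants of the instance that do not vary, and, for each live bit, its name, the coordinates on which it depends, and its truth table. This takes $O(r\log n)$ bits. A path between vertices of $U$ splits into live edges and paths of $H$ between vertices of $U$, which lets us complete the description as follows.
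\begin{itemize}
\item For the distance problem, we add the distances in $H$ between all vertices of $U$.
\item For the undirected Dyck problem, we use the criterion of~\cite[Section~3]{BJ17}: if $s\neq t$, a Dyck path from $s$ to $t$ exists if and only if $s$ is incident to an edge labeled $\ell$, $t$ is incident to an edge labeled $\oell$, and some path of even length joins $s$ to $t$. We add, for all $u,u'\in U$, the labels of the edges of $H$ at $u$, and the parities of the lengths of the paths of $H$ from $u$ to $u'$.
\end{itemize}
In both cases, the description has $O(r^2\log n)=O(\log^3n)$ bits and determines $T(y)$ for every $y$. This is impossible, because there are $2^{2^r}\geq2^{n/2}$ tables.
\end{proof}

By Section~\ref{sec:nl}, the lookup problem is \bfop-reducible to the $1$-letter Dyck reachability problem. Since \bfop{} reductions compose, the second part of Theorem~\ref{thm:main} follows.

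\begin{remark}
The remark that closes Section~3 of~\cite{BJ17} is worded as a reduction from $1$-letter Dyck reachability to distances, but its construction reduces distances to $1$-letter Dyck reachability. We have just seen that only the latter direction is possible.
\end{remark}

\section{Two-letter undirected Dyck reachability problem on trees}

It remains to prove the third part of Theorem~\ref{thm:main}, for which it suffices to treat $k=2$. Fix a Horn program. The plan is to keep a stack of atoms that still have to be proved, and to let each rule replace its head by its body. In an undirected tree, however, a path may turn back at any time, and it must leave each branch through the edges by which it came in. We first introduce a geometric view of the stack that makes such paths easy to control.

\subsection{From stacks to trails}

Associate with each pair $\{z,z+1\}$ of integers the letter $\ell_1$ if $z$ is odd, and the letter $\ell_2$ if $z$ is even. Every vertex $v$ of our tree will have a \emph{position} $\pi(v)\in\mathbb Z$, and every edge will join vertices at positions $z$ and $z+1$, for some $z$. The edge will be either a \emph{push edge}, labeled by the letter $\ell_i$ of $\{z,z+1\}$, or a \emph{pop edge}, labeled by $\oell_i$. Positions are a concrete form of the projection onto $\mathbb Z_2\ast\mathbb Z_2$ used in the appendix of~\cite{BJ17}.

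A \emph{trail} is a non-empty sequence of integers that starts with $0$ and whose consecutive entries differ by $1$. A \emph{configuration} is a pair $(v,w)$, where $w$ is a trail that ends with $\pi(v)$. There are two kinds of \emph{moves} from $(v,w)$ to a configuration $(v',w')$:
\begin{itemize}
\item if $vv'$ is a push edge, $w'$ is obtained by appending $\pi(v')$ to $w$;
\item if $vv'$ is a pop edge and $w$ has $\pi(v')$ as its penultimate entry, $w'$ is obtained by removing the last entry of $w$.
\end{itemize}
We write $\leadsto$ for a sequence of moves.

\begin{lemma}\label{lem:trail}
If $\pi(s)=\pi(t)=0$, there is a Dyck path from $s$ to $t$ if and only if $(s,(0))\leadsto(t,(0))$.
\end{lemma}

\begin{proof}
Read a path with a stack, pushing $\ell_i$ on the label $\ell_i$ and popping $\ell_i$ on the label $\oell_i$. The path is Dyck if and only if all pops succeed and the final stack is empty. Represent by a trail the stack formed by the letters of its successive steps. The two pairs $\{z-1,z\}$ and $\{z,z+1\}$ have different letters. Hence a pop from $v$ to $v'$ succeeds exactly when the last step of the trail came from $\pi(v')$. The moves are thus precisely the successful stack operations.
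\end{proof}

\subsection{From Horn programs to trees}

For $j\geq1$, let $Z_j$ be the sequence
\[
0,\,-1,\,\dots,\,-j,\,-j+1,\,\dots,\,j-1,\,j,
\]
and let $W_j$ be the palindrome that follows $Z_j$ and then returns to $0$ along $Z_j$ backwards. If a trail $w$ ends with $0$, we write $wZ_j$ and $wW_j$ for the trails obtained by continuing $w$ along these sequences. The sequence $W_j$ will represent the atom $j$.

A \emph{zigzag of index $j$} is a path whose positions, from its \emph{base} to its \emph{tip}, are $Z_j$. Its \emph{slope} is the part that goes from position $-j$ to position $j$. A \emph{push zigzag} has only push edges, and a \emph{pop zigzag} has only pop edges.

A \emph{gate of index $j$}, shown in Fig.~\ref{fig:gate}, has an \emph{outer vertex}, an \emph{inner vertex} and an \emph{apex}. It is made of three zigzags of index $j$:
\begin{itemize}
\item a push zigzag, whose base is the outer vertex and whose tip is the apex;
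\item a pop zigzag, whose base is the inner vertex and whose tip is the apex;
\item a pendant push zigzag, whose base is the inner vertex.
\end{itemize}
Entering a gate will be free, whereas leaving it will put the atom $j$ on the stack.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.55cm,y=0.45cm]
\foreach \z in {-2,0,2}{
  \draw[gray!40] (-2,\z) -- (19,\z);
  \node[left] at (-2,\z) {\small $\z$};}
\draw[thick] (0,0) -- (2,-2) -- (6,2);
\draw[thick,dashed] (6,2) -- (10,-2) -- (12,0);
\draw[thick] (12,0) -- (14,-2) -- (18,2);
\foreach \a/\b in {0/0,1/-1,2/-2,3/-1,4/0,5/1,6/2,7/1,8/0,9/-1,10/-2,11/-1,12/0,13/-1,14/-2,15/-1,16/0,17/1,18/2}
  \fill (\a,\b) circle (1.6pt);
\node[above] at (0,0.1) {\small outer};
\node[above] at (6,2.1) {\small apex};
\node[above] at (12,0.1) {\small inner};
\end{tikzpicture}
\caption{A gate of index $2$. Vertices are drawn at their positions. Push edges are solid and pop edges are dashed.}
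\label{fig:gate}
\end{figure}

Formally, number the rules with distinct integers from $\{1,\dots,R\}$, where $R$ is polynomial in $n$. The tree $\mathcal T_x$ has a \emph{spine} $b_0,a_0,b_1,a_1,\dots,a_R,b_{R+1}$, with $\pi(a_h)=0$ and $\pi(b_h)=-1$. The edges $b_ha_h$ are pop edges, and the edges $a_hb_{h+1}$ are push edges. The vertex $a_0$ is the outer vertex of a gate of index $1$. We let $s$ be the inner vertex of this gate, and we let $t=a_0$. The rule numbered $h$ contributes the following \emph{branch}.
\begin{itemize}
\item For a rule $i\leftarrow j\wedge j'$, take a gate of index $j'$ with outer vertex $a_h$. Its inner vertex is the outer vertex of a gate of index $j$. The inner vertex of this second gate is the base of a pop zigzag of index $i$.
\item For a rule $i\leftarrow j$, take a gate of index $j$ with outer vertex $a_h$. Its inner vertex is the base of a pop zigzag of index $i$.
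\item For a rule $i\leftarrow\lambda$, take a pop zigzag of index $i$ with base $a_h$. The edge at its tip is the switch of $\lambda$.
\end{itemize}
In all three cases, the pop zigzag of index $i$ is the \emph{eraser} of the rule. No other vertices are identified.

\begin{proposition}\label{pro:tree}
The Horn program accepts $x$ if and only if $\mathcal T_x$ has a Dyck path from $s$ to $t$.
\end{proposition}

We prove the two directions separately, starting with the intended paths.

\begin{lemma}\label{lem:complete}
If atom $1$ is true, then $(s,(0))\leadsto(t,(0))$.
\end{lemma}

\begin{proof}
Let $w$ be any trail that ends with $0$. We begin with three observations.

First, one can travel between the vertices $a_h$ without changing the trail. The path $a_h,b_{h+1},a_{h+1}$ pushes and then pops. In the other direction, the path $a_{h+1},b_{h+2},a_{h+1},b_{h+1},a_h,b_h,a_h$ has label $\ell_1\ell_1\oell_1\ell_1\oell_1\oell_1$, which is Dyck.

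Second, consider a gate of index $j$ with outer vertex $u$, apex $p$ and inner vertex $v$. We have
\[
(u,w)\leadsto(p,wZ_j)\leadsto(v,w)
\qquad\text{and}\qquad
(v,w)\leadsto(v,wW_j)\leadsto(p,wZ_j)\leadsto(u,wW_j),
\]
where $(v,w)\leadsto(v,wW_j)$ is a round trip to the tip of the pendant zigzag.

Third, if $v$ is the base of an eraser of index $i$ whose edges are all present, a round trip to its tip gives $(v,wW_i)\leadsto(v,w)$.

We now show, by decreasing induction on $i$, that $(a_0,wW_i)\leadsto(a_0,w)$ for every true atom $i$ and every such $w$. Choose a rule with head $i$ and a true body. Travel to its branch, enter its gates, use its eraser, leave the gates, and return to $a_0$. The trail is now $wW_jW_{j'}$, $wW_j$ or $w$, according to the form of the rule. The atoms $j$ and $j'$ are true and larger than $i$, so the induction hypothesis concludes the argument.

Finally, leaving the gate at $a_0$ gives $(s,(0))\leadsto(a_0,(0)W_1)\leadsto(t,(0))$.
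\end{proof}

For the converse, we exhibit an invariant. The \emph{interior} of a gate consists of the vertices of its pop zigzag other than the apex, those of its pendant zigzag, and those of everything attached at its inner vertex. Indices decrease along a branch. Hence all positions in the interior of a gate of index $j$ are at least $-j$. Moreover, the interior can only be left through the apex.

We say that a configuration $(v,w)$ is \emph{losing} if at least one of the following conditions holds:
\begin{enumerate}
\item[(A)] some false atom $i$ occurs in $w$, and all entries before its first occurrence are at least $-i$;
\item[(B)] $v$ is in the interior of a gate whose index $j$ is a false atom, and all entries of $w$ are at least $-j$;
\item[(C)] $v$ is on the slope of a pop zigzag of some index $j$, and all entries of $w$ lie strictly between $-j$ and $j$.
\end{enumerate}
Informally, (A) says that a false atom is on the stack, (B) that it will be put there on leaving the gate, and (C) that the path has used a zigzag of the wrong index and is trapped in it.

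\begin{lemma}\label{lem:sound}
Every move from a losing configuration leads to a losing configuration.
\end{lemma}

\begin{proof}
Consider a move from $(v,w)$ to $(v',w')$.

Assume that (C) holds. Since $\pi(v)$ is an entry of $w$, the vertex $v$ is not an end of the slope. All edges at $v$ are therefore pop edges of the slope. So $v'$ is on the slope and $w'$ is a prefix of $w$, and (C) still holds.

Assume that (B) holds. The vertex $v'$ is in the interior of the gate or is its apex, so all entries of $w'$ are at least $-j$. In the first case, (B) still holds. In the second case, $w'$ ends with $j$, and (A) holds.

Finally, assume that (A) holds. It still holds after the move, unless the move removes the first occurrence of $i$. In that event, all entries of $w'$ lie in $[-i,i-1]$, and $vv'$ is a pop edge with $\pi(v)=i\geq1$ and $\pi(v')=i-1$. The only pop edges that touch a positive position are on slopes. So $vv'$ is on the slope of a pop zigzag, of some index $j\geq i$. If $j>i$, then $(v',w')$ satisfies (C). If $j=i$, then $v$ is the tip of this zigzag, and there are three cases.
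\begin{itemize}
\item The zigzag is the pop zigzag of a gate. Then $v'$ is in the interior of this gate, whose index $i$ is false, and (B) holds.
\item The zigzag is the eraser of a rule whose body consists of atoms. As the head $i$ is false, the body contains a false atom $i'>i$. The vertex $v'$ is in the interior of the gate of index $i'$ in the same branch, and all entries of $w'$ are at least $-i>-i'$. Hence (B) holds.
\item The zigzag is the eraser of a rule $i\leftarrow\lambda$. Then $vv'$ is the switch of $\lambda$, so $\lambda$ is true. This contradicts the falsity of $i$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:tree}]
If atom $1$ is true, Lemmas~\ref{lem:trail} and~\ref{lem:complete} provide a Dyck path. If it is false, then $(s,(0))$ satisfies (B). On the other hand, $(t,(0))$ is not losing: its trail has no positive entry, and $t$ lies neither in the interior of a gate nor on a slope. By Lemmas~\ref{lem:trail} and~\ref{lem:sound}, there is no Dyck path from $s$ to $t$.
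\end{proof}

The graph $\mathcal T_x$ is a subcubic tree, and every switch is an edge that leads to a leaf. We number each rule by the tuple that describes it, and name each vertex of a branch by its rule, its zigzag and its rank in that zigzag. The edges and their labels are then first-order definable with arithmetic. Flipping a bit of $x$ attaches at most one leaf and detaches at most one leaf. By Lemma~\ref{lem:normal} and Proposition~\ref{pro:tree}, every problem in \PT{} is \bfop-reducible to $2$-letter undirected Dyck reachability on such trees. This completes the proof of Theorem~\ref{thm:main}.

\end{document}
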